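\documentclass[10pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lid}{L^{\mathrm{id}}}
\newcommand{\Lpar}{L^{\mathrm{par}}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\TAtwo}{\mathrm{TA}_2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}

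\title[Clone lattices]{On the theory of clone lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Post (1941) described the lattice of all clones on a two-element set. Yanov and Muchnik (1959) showed that for $k\geq 3$ the lattice $L_k$ of clones on a $k$-element set has the cardinality of the continuum, and Bulatov (1992) proved that it satisfies no non-trivial identity. We determine the complexity of its first-order theory. For every $k\geq 3$, the theory $\Th(L_k)$ is recursively isomorphic to true second-order arithmetic, and its $\Sigma_{n+1}$-fragment is $\Sigma^1_n$-complete for each $n\geq 1$. The same holds for idempotent clones on at least three elements and for partial clones on at least two elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $A$ with $k$ elements. A \emph{clone} on $A$ is a set of finitary operations on $A$ that contains the projections and is closed under composition. Equivalently, it is the set of term operations of some algebra with universe $A$. Under inclusion, the clones on $A$ form a lattice $L_k$, in which:
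\begin{itemize}
	\item the meet of two clones is their intersection;
	\item the join of two clones is the clone generated by their union.
\end{itemize}
We also consider two standard relatives of $L_k$. The lattice $\Lid_k$ consists of the clones all of whose members are \emph{idempotent}, that is, satisfy $f(x,\dots,x)=x$. The lattice $\Lpar_k$ consists of the \emph{partial clones} on $A$, which are defined in the same way as clones but may contain partial operations.

Post~\cite{Post41} described $L_2$ completely. It consists of finitely many clones together with eight infinite chains. The description interprets $L_2$ in $(\omega;<)$, so the theory $\Th(L_2)$ is decidable. For $k\geq 3$, Yanov and Muchnik~\cite{YM59} found continuum many clones, and a full description of $L_k$ is generally considered out of reach (see, e.g., Section~1 of~\cite{GP08}).

The main lattice-theoretic evidence for this view is due to Bulatov. For $k\geq 3$, the lattice $L_k$ satisfies no non-trivial identity~\cite{Bul92}. For $k\geq 4$, it contains every countable product of finite lattices as a sublattice~\cite{Bul94}. The countable direct power of $L_k$ is isomorphic to an interval of $L_{k+3}$~\cite{Bul00}. These results do not tell how complicated the first-order theory of $L_k$ is. In fact, the second of them makes the existential theory of $L_k$ \emph{decidable} for $k\geq 4$: an existential sentence that holds in some lattice holds in a finite one, and the set of such sentences is decidable~\cite{McK43}. Moore~\cite{Moo19} proved an undecidability result of another kind, concerning finite relatedness of the clone of a given finite algebra. To the best of our knowledge, it was not known for any $k\geq 3$ whether $\Th(L_k)$ is decidable.

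We answer this question, and we find the exact complexity of the theory at each quantifier level from the second one on. By $\Sigma_n\text{-}\Th(L)$ we denote the set of $\Sigma_n$-sentences of the language $\{\leq,\vee,\wedge\}$ that hold in a lattice $L$.

\begin{theorem}\label{thm:main}
	Let $L$ be one of the lattices $L_k$ with $k\geq 3$, $\Lid_k$ with $k\geq 3$, or $\Lpar_k$ with $k\geq 2$.
	\begin{itemize}
		\item[(a)] For every $n\geq 1$, the set $\Sigma_{n+1}\text{-}\Th(L)$ is $\Sigma^1_n$-complete. In particular, the $\exists\forall$-theory of $L$ is $\Sigma^1_1$-complete.
		\item[(b)] The theory $\Th(L)$ is recursively isomorphic to true second-order arithmetic.
	\end{itemize}
\end{theorem}

It follows that the usual axioms of set theory do not determine even the first-order properties of $L_3$.

\begin{corollary}\label{cor:zfc}
	Let $L$ be as in Theorem~\ref{thm:main}. If $\mathrm{ZFC}$ is consistent, then there is a $\Sigma_4$-sentence whose truth in $L$ is independent of $\mathrm{ZFC}$. The truth of a $\Sigma_3$-sentence in $L$ cannot be changed by forcing.
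\end{corollary}

In Section~\ref{sec:prelim} we collect the background, prove the upper bounds, and describe the plan for the lower bounds. Sections~\ref{sec:rigid}--\ref{sec:finish} carry out this plan. We do not know whether the theory of the poset of finitely generated clones on $k\geq 3$ elements is as complex as true first-order arithmetic.

\section{Preliminaries}\label{sec:prelim}

Our references are~\cite{Lau06} for clones and partial clones, and~\cite{Rog67} for the analytical hierarchy. Completeness is understood with respect to many-one reductions.

From now on $L$ is one of the lattices in Theorem~\ref{thm:main}, and we call all its elements clones. We distinguish two cases.
\begin{itemize}
	\item In the \emph{total case}, $L$ is $L_k$ or $\Lid_k$, and $A=\{0,1,\dots,k-1\}$.
	\item In the \emph{partial case}, $L$ is $\Lpar_k$, and $A=\{1,\dots,k\}$. Here the word `operation' means `partial operation'.
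\end{itemize}
In both cases $1,2\in A$. Operations have positive arity, and projections are total. A composition $f(g_1,\dots,g_r)$ is defined at $\bar v$ exactly when all $g_i(\bar v)$ are defined and $f$ is defined at the tuple of these values.

In the partial case we use the customary device of writing $0$ for `undefined'. Thus, each operation is extended to $A\cup\{0\}$ by giving it the value $0$ outside its domain. This extension respects composition. Note that in the partial case even a projection takes the value $0$ as soon as any of its arguments is $0$.

A \emph{lattice polynomial} is a lattice term with parameters from $L$. The join of an increasing sequence of clones is its union, so induction on terms gives:

\begin{lemma}\label{lem:cont}
	Every unary lattice polynomial $p$ is monotone, and $p(\bigvee_i \bx_i)=\bigvee_i p(\bx_i)$ whenever $\bx_0\leq \bx_1\leq\cdots$.
\end{lemma}

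The next lemma yields the upper bounds. Through an effective listing of all operations on $A$, we view $L$ as a $\Pi^0_1$ class in $2^\omega$.

\begin{lemma}\label{lem:upper}
	For $n\geq 1$, the statement that a given $\Sigma_{n+1}$-sentence holds in $L$ is equivalent to a $\Sigma^1_n$-sentence, which can be found effectively.
\end{lemma}
\begin{proof}
	The $r$-ary part of $\bx\vee\by$ is the least set of $r$-ary operations that contains the projections and is closed under $(f_1,\dots,f_p)\mapsto g(f_1,\dots,f_p)$ for all $g\in\bx\cup\by$. Repeated arguments can be removed by identifying variables of $g$, so it suffices to take $p\leq (k+1)^{k^r}$. Hence the join, like the meet, is the restriction to $L$ of a total computable functional.

	It follows that atomic formulas define $\Pi^0_1$ relations, and quantifier-free formulas define $\Sigma^0_2$ relations. By K\"onig's lemma, a projection of a $\Pi^0_1$ class along $2^\omega$ is $\Pi^0_1$. Therefore existential formulas also define $\Sigma^0_2$ relations, and universal formulas define $\Pi^0_2$ relations, all uniformly. So the innermost block of a $\Sigma_{n+1}$-sentence is arithmetical, and $n$ blocks of set quantifiers remain.
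\end{proof}

We need two classical results. Put $\TAtwo=\Th(\omega,\PP(\omega);0,1,+,\times,\in)$.

\begin{theorem}[Kleene; see Chapter~16 of~\cite{Rog67}]\label{thm:kleene}
	Every sentence of second-order arithmetic is effectively equivalent to a $\Sigma^1_n$-sentence for some $n\geq 1$. The set of true $\Sigma^1_n$-sentences is $\Sigma^1_n$-complete. Every $\Sigma^1_n$-sentence is effectively equivalent to one of the form
	\begin{equation}\label{eq:normal}
		\exists X_1\,\forall X_2\cdots Q X_n\ \theta(X_1,\dots,X_n),
	\end{equation}
	where the $X_i$ range over subsets of $\omega$, and $\theta$ is $\Pi^0_2$ for odd $n$ and $\Sigma^0_2$ for even $n$.
\end{theorem}

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see~\cite{Mat93}]\label{thm:dprm}
	From an index of a computably enumerable relation one can compute an existential formula defining it in $(\omega;0,1,+,\times)$.
\end{theorem}

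\subsection{Plan of the proof}

The overall scheme is familiar from the study of degree structures, see Nerode and Shore~\cite{NS80}. We use a version close to the one in Bazhenov's work on separation degrees~\cite{Baz26}: numbers behave as join-prime elements below a parameter, arbitrary elements below the parameter stand for sets, and an induction axiom singles out the correct parameters. To obtain sharp bounds for the fragments, we make the interpretation quantifier-free and the correctness condition universal.

In Section~\ref{sec:rigid} we construct operations that act as inference rules on natural numbers. In Section~\ref{sec:sets} we attach to a clone a subset of $\omega$, its support. In Section~\ref{sec:relations} we show that a single lattice term, with suitable parameters, computes the image of two supports under any given ternary relation. Section~\ref{sec:finish} has three steps:
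\begin{enumerate}
	\item[(i)] we interpret second-order arithmetic with parameters;
	\item[(ii)] we show that a universal condition on the parameters forces the interpreted model to be standard, and makes the property of being infinite universal;
	\item[(iii)] we translate the sentences~(\ref{eq:normal}) and count quantifiers.
\end{enumerate}

\section{A rigid family of operations}\label{sec:rigid}

As in the examples of Yanov and Muchnik~\cite{YM59}, our operations take the value $0$ on all but a few tuples, so that unintended compositions degenerate.

Let $N_l=7^{l+1}$. We regard $\Z_{N_l}$ as a cycle with edges $\{i,i+1\}$. For $n\geq 1$ put
\[
	\Omega_n=\Z_{N_0}\times\dots\times\Z_{N_n}.
\]
A \emph{column of level $n$} is a map $\Omega_n\to A\cup\{0\}$. Operations act on columns of the same level pointwise. The \emph{rows} of a tuple of columns $\bar w$ are the tuples $\bar w(\xi)$, $\xi\in\Omega_n$. For $l\leq n$ and $I\subseteq\Z_{N_l}$, let $[l,I]$ be the column whose value at $\xi=(\xi_0,\dots,\xi_n)$ is $2$ if $\xi_l\in I$, and $1$ otherwise.

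\begin{definition}\label{def:columns}
	A column is called
	\begin{itemize}
		\item an \emph{address} if it has the form $[l,\{i,i+1\}]$;
		\item a \emph{marker of type $l$} if it has the form $[l,\{i,i+2,i+4\}]$;
		\item \emph{void} if it takes the value $0$ at least once.
	\end{itemize}
	Columns of these three kinds are \emph{admissible}. We write $\mu_l=[l,\{0,2,4\}]$.
\end{definition}

Every address or marker is non-constant and depends on only one coordinate. Since $N_l\geq 7$, the set $\{i,i+2,i+4\}$ contains no edge. Hence the subsets of $\Z_{N_l}$ used in Definition~\ref{def:columns} form an antichain under inclusion.

Let $\alpha_n$ be the tuple of all addresses $[l,\{i,i+1\}]$ of level $n$, indexed by the pairs $(l,i)$ with $l\leq n$ and $i\in\Z_{N_l}$. We call the positions $(l,i)$ with a fixed $l$ the \emph{$l$-th group}. In the row $\alpha_n(\xi)$, the $l$-th group has the value $2$ exactly at $i=\xi_l-1$ and $i=\xi_l$. In particular, $\alpha_n(\xi)$ determines $\xi$ and is non-constant on each group.

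\begin{lemma}\label{lem:rigid}
	Let $m,n\geq 1$, and let $\bar w=(w_{l,i}: l\leq m,\ i\in\Z_{N_l})$ be a tuple of addresses and markers of level $n$, not all equal. Suppose that each row of $\bar w$ is constant or is a row of $\alpha_m$. Then $m\leq n$, all $w_{l,i}$ are addresses, and there are automorphisms $\varphi_l$ of the cycles $\Z_{N_l}$ such that
	\[
		\bar w(\xi)=\alpha_m(\varphi_0(\xi_0),\dots,\varphi_m(\xi_m))\quad\text{for all }\xi\in\Omega_n.
	\]
\end{lemma}
\begin{proof}
	\textbf{(1)} We show that all columns in one group depend on the same coordinate. Fix $l$, and put $E(\xi)=\{i: w_{l,i}(\xi)=2\}$. Each $E(\xi)$ is empty, an edge, or all of $\Z_{N_l}$.

	Suppose that the claim fails. Then $\Z_{N_l}$ splits into non-empty sets $I$ and $I'$ such that the columns indexed by $I$ and those indexed by $I'$ depend on disjoint sets of coordinates. We may assume that $|I|\geq 4$. Take $j\in I'$ and some $i\in I$ not adjacent to $j$. There is $\xi$ with $i,j\in E(\xi)$, and then $E(\xi)=\Z_{N_l}$. By changing the coordinate on which $w_{l,j}$ depends, we get $\xi'$ with $I\subseteq E(\xi')$ and $j\notin E(\xi')$. This is impossible.

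	\smallskip

	\textbf{(2)} We can now write $w_{l,i}=[c(l),I_{l,i}]$. Let $V_l\subseteq\Z_{N_{c(l)}}$ be the set of values of $\xi_{c(l)}$ for which $\bar w(\xi)$ is non-constant on the $l$-th group. For every $l\leq m$ we have
	\begin{equation}\label{eq:cylinder}
		\bar w(\xi)\text{ is non-constant}\ \Longleftrightarrow\ \xi_{c(l)}\in V_l.
	\end{equation}
	Some row is non-constant, so $V_l\neq\emptyset$. Each point of $V_l$ belongs to $I_{l,i}$ for exactly two indices $i$, and outside $V_l$ all the sets $I_{l,i}$ coincide. A set $I_{l,i}$ disjoint from $V_l$ would therefore be properly contained in some $I_{l,i'}$, contrary to the antichain property. Thus every $I_{l,i}$ has between one and three points in $V_l$, and
	\begin{equation}\label{eq:count}
		N_l\leq \sum_i |I_{l,i}\cap V_l| = 2|V_l|\leq 3N_l.
	\end{equation}

	Since $3N_0<N_1$, we get $|V_0|<|V_1|$. By Eq.~(\ref{eq:cylinder}), this forces $c(0)\neq c(1)$. The satisfiable conditions $\xi_{c(0)}\in V_0$ and $\xi_{c(1)}\in V_1$ are equivalent and concern different coordinates, so they hold for all $\xi$. Hence no row is constant, and $|V_l|=N_{c(l)}$ for all $l\leq m$. As $N_l$ and $N_{c(l)}$ are powers of $7$, Eq.~(\ref{eq:count}) gives $c(l)=l$. In particular, $m\leq n$. It also gives $\sum_i|I_{l,i}|=2N_l$, so every $I_{l,i}$ is an edge.

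	\smallskip

	\textbf{(3)} Define $\varphi_l\colon\Z_{N_l}\to\Z_{N_l}$ by the condition that $t\in I_{l,i}$ exactly for $i=\varphi_l(t)-1$ and $i=\varphi_l(t)$. Then the required equality of rows holds, and $I_{l,i}=\varphi_l^{-1}(\{i,i+1\})$. The numbers $d_i=|\varphi_l^{-1}(i)|$ satisfy $d_i+d_{i+1}=2$ for all $i$. Since $N_l$ is odd, they are all equal to $1$. So $\varphi_l$ is a permutation whose inverse maps edges to edges, that is, an automorphism of the cycle.
\end{proof}

\begin{definition}\label{def:rules}
	A \emph{rule} is an expression $\rho=(i_1,\dots,i_r\Rightarrow j)$, where $r\geq 0$ and $i_1,\dots,i_r,j\in\omega$. The numbers $i_1,\dots,i_r$ are its \emph{premises}, and $j$ is its \emph{conclusion}. For $m\geq\max(1,i_1,\dots,i_r,j)$, we define an operation $h_{\rho,m}$ by
	\begin{equation}\label{eq:table}
		h_{\rho,m}\bigl(\alpha_m(\xi),\mu_{i_1}(\xi),\dots,\mu_{i_r}(\xi)\bigr)=\mu_j(\xi),\quad \xi\in\Omega_m.
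	\end{equation}
	In the partial case, $h_{\rho,m}$ is undefined on all other tuples. In the total case, it maps each constant tuple $(c,\dots,c)$ to $c$, and all remaining tuples to $0$. If $r=0$, we write $t_{j,m}$ for $h_{\rho,m}$.
\end{definition}

No tuple of arguments in Eq.~(\ref{eq:table}) is constant. Hence the definition is consistent, and in the total case $h_{\rho,m}$ is idempotent.

\begin{proposition}\label{prop:action}
	Let $\rho=(i_1,\dots,i_r\Rightarrow j)$, and let $w=h_{\rho,m}(\bar w,v_1,\dots,v_r)$, where all arguments are admissible columns of one level. Then one of the following holds:
	\begin{itemize}
		\item[(a)] $w$ is void;
		\item[(b)] we are in the total case, and all arguments are equal to $w$;
		\item[(c)] $\bar w$ consists of addresses, each $v_q$ is a marker of type $i_q$, and $w$ is a marker of type $j$.
	\end{itemize}
\end{proposition}
\begin{proof}
	Suppose that $w$ is not void. Then no argument is void. Moreover, each row of $(\bar w,v_1,\dots,v_r)$ either occurs in Eq.~(\ref{eq:table}) or is constant, and the latter is possible only in the total case.

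	If all columns of $\bar w$ are equal, then no row occurs in Eq.~(\ref{eq:table}), and we get~(b). Otherwise Lemma~\ref{lem:rigid} applies to $\bar w$. It shows that $\bar w$ consists of addresses and that no row is constant. By Eq.~(\ref{eq:table}),
	\[
		v_q=[i_q,\varphi_{i_q}^{-1}(\{0,2,4\})],\qquad w=[j,\varphi_j^{-1}(\{0,2,4\})].
	\]
	An automorphism of a cycle maps $\{0,2,4\}$ to a set of the form $\{i,i+2,i+4\}$, so~(c) holds.
\end{proof}

\section{Coding sets by clones}\label{sec:sets}

For a set of rules $H$, let $\bb_H$ be the clone generated by all $h_{\rho,m}$ with $\rho\in H$. For $J\subseteq\omega$, let $\bt_J$ be the clone generated by all $t_{j,m}$ with $j\in J$. These clones belong to $L$.

\begin{definition}\label{def:supp}
	The \emph{support} $\supp(\bx)$ of a clone $\bx$ is the set of all $j$ for which there are $m\geq\max(1,j)$ and $g\in\bx$ such that
	\begin{equation}\label{eq:supp}
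		g(\alpha_m(\xi))=\mu_j(\xi)\quad\text{for all }\xi\in\Omega_m.
	\end{equation}
\end{definition}

If such $g$ exists for some $m$, then it exists for all larger $m$, as we can add dummy variables. Clearly, the support is monotone in $\bx$.

For $S\subseteq\omega$, let $W_{n,S}$ be the set of those columns of level $n$ that are addresses, void columns, or markers with type in $S$. We say that $\bx$ \emph{respects} $S$ if every $W_{n,S}$, $n\geq 1$, is closed under the operations of $\bx$. The sets $W_{n,S}$ are closed under projections, since a projection returns one of its arguments or a void column. Thus it is enough to check generators of $\bx$, and a join of clones respecting $S$ respects $S$. Directly from the definitions,
\begin{equation}\label{eq:respects}
	\bx\text{ respects }S\ \Longrightarrow\ \supp(\bx)\subseteq S.
\end{equation}

Call $S$ \emph{closed under $H$} if it contains the conclusion of every rule from $H$ whose premises are in $S$. Proposition~\ref{prop:action} immediately gives:

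\begin{lemma}\label{lem:sound}
	If $S$ is closed under $H$, then $\bb_H$ respects $S$. In particular, $\bt_J$ respects $J$, and $\supp(\bt_J)=J$.
\end{lemma}

The implication~(\ref{eq:respects}) cannot be reversed in general, since an operation may need one marker in order to produce another. The point of this section is that it can be reversed for \emph{every} subclone of $\bt_\omega$.

\begin{proposition}\label{prop:absolute}
	If $\bx\leq\bt_\omega$ and $\supp(\bx)\subseteq S$, then $\bx$ respects $S$. Consequently,
	\begin{equation}\label{eq:additive}
		\supp(\bx\vee\by)=\supp(\bx)\cup\supp(\by)\quad\text{for all }\bx,\by\leq\bt_\omega.
	\end{equation}
\end{proposition}
\begin{proof}
	Fix $n$. Let $B$ be the set of pairs $(w,w')$ of columns of level $n$ such that $w$ is admissible and at least one of the following holds:
	\begin{itemize}
		\item $w$ is void;
		\item $w'=w$;
		\item $w$ is a marker with type in $S$; in the partial case we require in addition that $w'$ is not void.
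	\end{itemize}
	We claim that $B$ is closed under the operations of $\bt_\omega$, acting componentwise. It suffices to consider an operation $f$ that is a projection or some $t_{j,m}$. Let $(w_i,w'_i)\in B$ for all $i$, and put $w=f(\bar w)$ and $w'=f(\bar w')$. We may assume that $w$ is not void.

	Let $f$ be a projection. In the total case, $(w,w')$ is one of the pairs $(w_i,w_i')$. In the partial case no $w_i$ is void, hence no $w'_i$ is void, and the same conclusion follows.

	Let $f=t_{j,m}$, and apply Proposition~\ref{prop:action}. In Case~(c) all $w_i$ are addresses, so $\bar w'=\bar w$, and $w'=w$ is a marker. In Case~(b) we are in the total case, and all $w_i$ equal $w$. If $w$ is a marker with type in $S$, then $(w,w')\in B$ whatever $w'$ is. If it is not, then again $\bar w'=\bar w$ and $w'=w$. This proves the claim.

	Now take $g\in\bx$ and columns $w_i\in W_{n,S}$. Put $w'_i=w_i$ if $w_i$ is an address, and let $w_i'$ be an arbitrary address otherwise. Then $(w_i,w_i')\in B$, and therefore $(g(\bar w),g(\bar w'))\in B$. Suppose that $g(\bar w)\notin W_{n,S}$. By the definition of $B$,
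	\[
		g(\bar w')=g(\bar w)=[j,\{p,p+2,p+4\}]\quad\text{for some }j\notin S\text{ and some }p.
	\]
	The substitution $\xi_j\mapsto\xi_j+p$ maps addresses to addresses and turns this marker into $\mu_j$. So $g$ produces $\mu_j$ from addresses, and a composition of $g$ with projections satisfies Eq.~(\ref{eq:supp}) with $m=n$. Hence $j\in\supp(\bx)\subseteq S$, a contradiction.

	Finally, $\bx$ and $\by$ both respect $\supp(\bx)\cup\supp(\by)$, and so does their join. Now Eq.~(\ref{eq:additive}) follows from Eq.~(\ref{eq:respects}) and monotonicity.
\end{proof}

\section{Coding relations by lattice polynomials}\label{sec:relations}

We first show that a join followed by a meet performs one round of inference.

\begin{lemma}\label{lem:step}
	Let $\bx\leq\bt_\omega$, and let $J\subseteq\omega$ be disjoint from $\supp(\bx)$. Let $H$ be a set of rules with conclusions in $J$ and premises outside $J$. Then the support of $(\bx\vee\bb_H)\wedge\bt_J$ is the set $C$ of conclusions of those rules from $H$ whose premises all lie in $\supp(\bx)$.
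\end{lemma}
\begin{proof}
	The set $S=\supp(\bx)\cup C$ is closed under $H$. By Lemma~\ref{lem:sound} and Proposition~\ref{prop:absolute}, the clone $\bx\vee\bb_H$ respects $S$. So the support in question is contained in $S\cap J=C$.

	Conversely, let $\rho=(i_1,\dots,i_r\Rightarrow j)\in H$ have its premises in $\supp(\bx)$. For a sufficiently large $m$, choose $g_1,\dots,g_r\in\bx$ with $g_q(\alpha_m(\xi))=\mu_{i_q}(\xi)$ for all $\xi\in\Omega_m$. Then for all tuples $\bar v$ over $A$,
	\[
		h_{\rho,m}(\bar v,g_1(\bar v),\dots,g_r(\bar v))=t_{j,m}(\bar v).
	\]
	Indeed, for $\bar v=\alpha_m(\xi)$ both sides equal $\mu_j(\xi)$. In the total case, both sides equal $c$ for $\bar v=(c,\dots,c)$, because the $g_q$ are idempotent. On all other tuples both sides are $0$. Hence $t_{j,m}$ belongs to $(\bx\vee\bb_H)\wedge\bt_J$, and $j$ is in the support of this clone.
\end{proof}

The following lattice term will be used for the rest of the paper. We suppress its parameters $a,a_1,a_2,b_1,b_2$ in the notation:
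\begin{equation}\label{eq:F}
	F(x,y;r) := \Bigl(\bigl((x\vee b_1)\wedge a_1\bigr)\vee\bigl((y\vee b_2)\wedge a_2\bigr)\vee r\Bigr)\wedge a.
\end{equation}

\begin{proposition}\label{prop:coding}
	There exist clones $\ba,\ba_1,\ba_2,\bb_1,\bb_2,\mathbf{o}$ in $L$ and a surjection $\bx\mapsto|\bx|$ from $\{\bx:\bx\leq\ba\}$ onto $\PP(\omega)$ with the following properties, where $\bx,\by$ range over the clones below $\ba$:
	\begin{itemize}
		\item[(a)] $|\bx\vee\by|=|\bx|\cup|\by|$;
		\item[(b)] $|\bx|=\emptyset$ if and only if $\bx\leq\mathbf{o}$;
		\item[(c)] for every $R\subseteq\omega^3$ there is $\mathbf{r}_R\in L$ such that for all $\bx,\by$,
		\[
			|F(\bx,\by;\mathbf{r}_R)|=\{l : (i,j,l)\in R\text{ for some }i\in|\bx|\text{ and }j\in|\by|\}.
		\]
	\end{itemize}
\end{proposition}
\begin{proof}
	For $e\leq 2$ put $J_e=\{3i+e:i\in\omega\}$. Let $\ba=\bt_{J_0}$, and for $\bx\leq\ba$ let
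	\[
		|\bx|=\{i: 3i\in\supp(\bx)\}.
	\]
	By Lemma~\ref{lem:sound}, we have $\supp(\bx)\subseteq J_0$, and the map is onto $\PP(\omega)$. Item~(a) follows from Eq.~(\ref{eq:additive}). Let $\mathbf{o}$ be the join of all subclones of $\ba$ that respect $\emptyset$. Then~(b) follows from Eq.~(\ref{eq:respects}) and Proposition~\ref{prop:absolute}.

	For $e=1,2$, put $\ba_e=\bt_{J_e}$ and $\bb_e=\bb_{H_e}$, where $H_e$ consists of the rules $(3i\Rightarrow 3i+e)$, $i\in\omega$. By Lemma~\ref{lem:step} and Eq.~(\ref{eq:additive}), the clone
	\[
		\mathbf{z}=\bigl((\bx\vee\bb_1)\wedge\ba_1\bigr)\vee\bigl((\by\vee\bb_2)\wedge\ba_2\bigr)\leq\bt_\omega
	\]
	has support $\{3i+1:i\in|\bx|\}\cup\{3j+2:j\in|\by|\}$. Given $R$, put $\mathbf{r}_R=\bb_H$, where $H$ consists of the rules $(3i+1,3j+2\Rightarrow 3l)$ for $(i,j,l)\in R$. Lemma~\ref{lem:step}, applied to $\mathbf{z}$, $H$ and $J_0$, gives~(c).
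\end{proof}

\section{Completing the proof of the main theorem}\label{sec:finish}

\subsection{Arithmetic with parameters}

Let $\bar p$ be the tuple of variables
\[
	a,\ a_1,\ a_2,\ b_1,\ b_2,\ o,\ e_0,\ e_1,\ r_{=},\ r_{\neq},\ r_{+},\ r_{\times},\ r_{-}.
\]
Using the term~(\ref{eq:F}), we introduce four terms and two quantifier-free formulas:
\begin{gather*}
	x\oplus y := F(x,y;r_+),\qquad x\otimes y := F(x,y;r_\times),\\
	s(x) := x\oplus e_1,\qquad d(x) := F(x,x;r_-),\\
	x\sim y \ :=\ \bigl(F(x,y;r_=)\nleq o\bigr),\\
	\Num(u) \ :=\ (u\leq a)\ \&\ (u\sim u)\ \&\ \bigl(F(u,u;r_{\neq})\leq o\bigr).
\end{gather*}
The four terms always take values below $a$. We call the elements satisfying $\Num$ \emph{numbers}. The relation $\sim$ will express both equality of numbers and membership of a number in a set.

\begin{definition}\label{def:code}
	The formula $\Code(\bar p)$ is the conjunction of the following conditions. In them, $x,x',y$ are universally quantified over the elements below $a$, and $u,u',v,v'$ are universally quantified over numbers.
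	\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
		\item If $x\sim y$, then $y\sim x$. If $(x\vee x')\sim y$, then $x\sim y$ or $x'\sim y$.
		\item The elements $e_0$, $e_1$, $u\oplus v$ and $u\otimes v$ are numbers.
		\item If $x\sim u$ and $u\sim y$, then $x\sim y$.
		\item If $u\sim u'$ and $v\sim v'$, then $u\oplus v\sim u'\oplus v'$ and $u\otimes v\sim u'\otimes v'$.
		\item We have $s(e_0)\sim e_1$ and $s(u)\not\sim e_0$. If $s(u)\sim s(v)$, then $u\sim v$. Moreover,
		\begin{align*}
			u\oplus e_0&\sim u, & u\oplus s(v)&\sim s(u\oplus v),\\
			u\otimes e_0&\sim e_0, & u\otimes s(v)&\sim (u\otimes v)\oplus u.
		\end{align*}
		\item We have $s(x)\sim y$ if and only if $x\sim d(y)$.
		\item If $e_0\vee s(x)\leq x$, then $x\sim u$.
	\end{enumerate}
\end{definition}

The formula $\Code(\bar p)$ is universal. In particular, the induction axiom~(C7) is universal, because its hypothesis is a single lattice inequality.

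\begin{lemma}\label{lem:exists}
	Some tuple from $L$ satisfies $\Code$.
\end{lemma}
\begin{proof}
	Take the first six parameters from Proposition~\ref{prop:coding}. Choose $e_0,e_1\leq a$ with $|e_0|=\{0\}$ and $|e_1|=\{1\}$. For $r_=,r_{\neq},r_+,r_\times,r_-$ take the clones $\mathbf{r}_R$, where $R$ consists, respectively, of all triples of the form
	\[
		(i,i,i),\quad (i,j,i)\text{ with }i\neq j,\quad (i,j,i+j),\quad (i,j,ij),\quad (i+1,i+1,i).
	\]
	For elements below $a$, the formula $x\sim y$ now says that $|x|\cap|y|\neq\emptyset$, and $\Num(u)$ says that $|u|$ is a singleton. On singletons, $\oplus$ and $\otimes$ act as addition and multiplication. Also,
	\[
		|s(x)|=\{i+1:i\in|x|\},\qquad |d(x)|=\{i:i+1\in|x|\}.
	\]
	Together with Proposition~\ref{prop:coding}(a), this gives (C1)--(C6). If $e_0\vee s(x)\leq x$, then $|x|$ contains $0$ and is closed under successor. Hence $|x|=\omega$, and (C7) holds.
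\end{proof}

\subsection{Every code is standard}

An arbitrary tuple satisfying $\Code$ need not be related to the operations of Section~\ref{sec:rigid}. We show that it still defines the standard model. Consider the universal formula
\[
	\Inf(y) := \forall u\,\forall x\,\bigl(\Num(u)\ \&\ x\leq a\ \&\ u\vee s(x)\leq x\ \longrightarrow\ x\sim y\bigr).
\]

\begin{proposition}\label{prop:standard}
	Suppose that $L\models\Code(\bar p)$. Then there are a surjection $\nu$ from the numbers onto $\omega$ and a surjection $y\mapsto\|y\|$ from $\{y:y\leq a\}$ onto $\PP(\omega)$ such that for all numbers $u,v$ and all $y\leq a$:
	\begin{itemize}
		\item[(a)] $\nu(e_0)=0$, $\nu(e_1)=1$, $\nu(u\oplus v)=\nu(u)+\nu(v)$, and $\nu(u\otimes v)=\nu(u)\nu(v)$;
		\item[(b)] $u\sim v$ iff $\nu(u)=\nu(v)$, and $u\sim y$ iff $\nu(u)\in\|y\|$;
		\item[(c)] $\Inf(y)$ holds iff the set $\|y\|$ is infinite.
	\end{itemize}
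\end{proposition}
\begin{proof}
	All elements in this proof lie below $a$. By Lemma~\ref{lem:cont}, the relation $\sim$ is preserved when either argument is increased. If $x_0\leq x_1\leq\cdots$ and $F(x_i,y;r_=)\leq o$ for all $i$, then the same lemma gives $F(\bigvee_i x_i,y;r_=)\leq o$. Combining this with~(C1), we get for every non-empty countable family $(x_i)$:
	\begin{equation}\label{eq:prime}
		\Bigl(\bigvee\nolimits_i x_i\Bigr)\sim y\ \Longleftrightarrow\ x_i\sim y\text{ for some }i.
	\end{equation}

	Fix a number $u$. Put $c_0=u$, $c_{i+1}=u\vee s(c_i)$, and $c=\bigvee_i c_i$. By Lemma~\ref{lem:cont}, the sequence $(c_i)$ is increasing, and $c$ is the least element $x$ with $u\vee s(x)\leq x$. We claim that for all $y$,
	\[
		c_i\sim y\ \Longleftrightarrow\ s^j(u)\sim y\text{ for some }j\leq i.
	\]
	This is trivial for $i=0$. By~(C1) and~(C6), the relation $c_{i+1}\sim y$ holds iff $u\sim y$ or $c_i\sim d(y)$. By the induction hypothesis, the second alternative means that $s^j(u)\sim d(y)$ for some $j\leq i$. By~(C6), this is the same as $s^{j+1}(u)\sim y$, and the claim follows. Since $c$ is least, Eq.~(\ref{eq:prime}) now yields
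	\begin{equation}\label{eq:fixed}
		\forall x\leq a\,\bigl(u\vee s(x)\leq x\rightarrow x\sim y\bigr)\ \Longleftrightarrow\ s^j(u)\sim y\text{ for some }j\in\omega.
	\end{equation}

	By~(C1), (C3) and the definition of $\Num$, the relation $\sim$ is an equivalence on numbers. Put $z_i=s^i(e_0)$. These elements are numbers by~(C2), and they are pairwise inequivalent by~(C5). Let $v$ be any number. Condition~(C7) gives the left side of Eq.~(\ref{eq:fixed}) for $u=e_0$ and $y=v$. Hence $v\sim z_i$ for exactly one $i$, and we set $\nu(v)=i$. Induction on $j$, using~(C4) and~(C5), shows that $z_i\oplus z_j\sim z_{i+j}$ and $z_i\otimes z_j\sim z_{ij}$. Also $e_1\sim z_1$. This proves~(a) and the first half of~(b).

	Put $\|y\|=\{i:z_i\sim y\}$. The second half of~(b) follows from~(C3). For a non-empty set $X\subseteq\omega$, Eq.~(\ref{eq:prime}) gives $\|\bigvee_{i\in X}z_i\|=X$. Moreover, $\|z_0\wedge z_1\|\subseteq\|z_0\|\cap\|z_1\|=\emptyset$. So the map $y\mapsto\|y\|$ is onto $\PP(\omega)$.

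	Finally, by Eq.~(\ref{eq:fixed}), the formula $\Inf(y)$ says that for each number $u$ there is $j$ with $\nu(u)+j\in\|y\|$. This is~(c).
\end{proof}

\subsection{Counting quantifiers}

The next lemma reduces every $\Pi^0_2$ condition to the infinitude of a set. Here a \emph{purely universal} formula of arithmetic is a block of universal number quantifiers followed by a formula of the language $\{0,1,+,\times,\in\}$ with no quantifiers, not even bounded ones.

\begin{lemma}\label{lem:pi2}
	Given a $\Pi^0_2$ formula $\theta(X_1,\dots,X_n)$, one can effectively find a purely universal formula $\Gamma(\bar X,Y,Z)$ such that for all $\bar X$,
	\[
		\theta(\bar X)\ \Longleftrightarrow\ \exists Y\,\exists Z\,\bigl(\Gamma(\bar X,Y,Z)\ \&\ Z\text{ is infinite}\bigr).
	\]
\end{lemma}
\begin{proof}
	View $\bar X$ as an infinite word over the alphabet $\{0,1\}^n$. Identify finite words with natural numbers by a computable bijection sending the empty word to $0$. There is a computable relation $T$ such that $\theta(\bar X)$ holds iff for every $i$ some initial segment $\tau$ of $\bar X$ satisfies $T(i,\tau)$.

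	For a finite word $\sigma$, let $\ell(\sigma)$ be the largest $l$, not exceeding the length of $\sigma$, such that for every $i<l$ some initial segment $\tau$ of $\sigma$ satisfies $T(i,\tau)$. The function $\ell$ does not decrease along $\bar X$, and it is unbounded along $\bar X$ iff $\theta(\bar X)$ holds. Let $D$ be the computable set of all words $\sigma b$, where $b$ is a letter, with $\ell(\sigma b)>\ell(\sigma)$. Then $\theta(\bar X)$ holds iff infinitely many initial segments of $\bar X$ lie in $D$.

	Let $\Gamma$ be the conjunction of the following statements:
	\begin{itemize}
		\item $0\in Y$;
		\item for each letter $b$: for all $\sigma,\tau,q$, if $\sigma$ has length $q$ and $\tau=\sigma b$, then
		\[
			\tau\in Y\ \longleftrightarrow\ \sigma\in Y\ \&\ \bigwedge_{b_i=1} q\in X_i\ \&\ \bigwedge_{b_i=0} q\notin X_i;
		\]
		\item for all $\sigma$, if $\sigma\in D$, then $\sigma\in Z\leftrightarrow\sigma\in Y$;
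		\item for all $\sigma$, if $\sigma\notin D$, then $\sigma\notin Z$.
	\end{itemize}
	Together they say that $Y$ is the set of initial segments of $\bar X$ and that $Z=Y\cap D$. Each hypothesis above is a computable condition on numbers alone. Replacing it with an existential formula from Theorem~\ref{thm:dprm} makes $\Gamma$ purely universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $\psi$ be a $\Sigma^1_n$-sentence, written in the form~(\ref{eq:normal}). Apply Lemma~\ref{lem:pi2} to $\theta$ if $n$ is odd, and to $\neg\theta$ if $n$ is even. We turn the resulting formula $\Gamma$ into a lattice formula $\Gamma^*$ as follows:
	\begin{itemize}
		\item $0,1,+,\times$ become $e_0,e_1,\oplus,\otimes$;
		\item both $=$ and $\in$ become $\sim$;
		\item number quantifiers are restricted to $\Num$;
		\item the set variables $\bar X,Y,Z$ become lattice variables $\bar x,y,z$.
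	\end{itemize}
	Since $\Num$ and $\sim$ are quantifier-free, the formula $\Delta:=\Gamma^*(\bar x,y,z)\ \&\ \Inf(z)$ is equivalent to a universal one. Put
	\[
		\psi^*(\bar p):=\begin{cases}
			\exists x_1\,\forall x_2\cdots\exists x_n\,\exists y\,\exists z\ \Delta, & \text{if $n$ is odd},\\
			\exists x_1\,\forall x_2\cdots\forall x_n\,\forall y\,\forall z\ \neg\Delta, & \text{if $n$ is even},
		\end{cases}
	\]
	where the displayed quantifiers range over the elements below $a$. In both cases $\psi^*$ is equivalent to a $\Sigma_{n+1}$-formula.

	By Proposition~\ref{prop:standard}, for every tuple $\bar p$ satisfying $\Code$, the formula $\psi^*(\bar p)$ holds in $L$ iff $\psi$ is true. Such a tuple exists by Lemma~\ref{lem:exists}. Therefore
	\begin{equation}\label{eq:reduction}
		\psi\in\TAtwo\ \Longleftrightarrow\ L\models\exists\bar p\,\bigl(\Code(\bar p)\ \&\ \psi^*(\bar p)\bigr).
	\end{equation}
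	The quantifiers $\exists\bar p$ merge with the first block of $\psi^*$, and the universal quantifiers of $\Code$ merge with its second block. So the right side of Eq.~(\ref{eq:reduction}) can be written effectively as a $\Sigma_{n+1}$-sentence. Together with Lemma~\ref{lem:upper} and Theorem~\ref{thm:kleene}, this proves Item~(a).

	Both reductions are uniform in $n$, so $\Th(L)$ and $\TAtwo$ are many-one equivalent. Padding sentences with trivial conjuncts makes the reductions injective, and Myhill's isomorphism theorem gives Item~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zfc}]
	We use standard facts of set theory from~\cite{Jech03}. The existence of a non-constructible subset of $\omega$ is expressed by a $\Sigma^1_3$-sentence $\psi$, which is independent of $\mathrm{ZFC}$ if $\mathrm{ZFC}$ is consistent. The equivalence~(\ref{eq:reduction}) for this $\psi$ is proved in $\mathrm{ZFC}$, and it provides the required $\Sigma_4$-sentence. By Lemma~\ref{lem:upper}, the truth of a $\Sigma_3$-sentence in $L$ is a $\Sigma^1_2$ statement. By Shoenfield's absoluteness theorem, such a statement has the same truth value in all forcing extensions.
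\end{proof}

\section*{Declarations}

\subsection*{AI use}
The results and the text of this paper were produced by an AI system.

\end{document}
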